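\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\medskip}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{{\sf cost}}
\newcommand{\unc}{{\sf unc}}

\title{Lower Bounds Beyond Maximum Coverage for\\
Matroid Median and $\ell_p$-Norm Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study two relatives of the metric $k$-median problem:
matroid median, and the problem of opening $k$ points $F\subseteq V$ to
minimize $\Phi_p(F)=(\sum_{j\in V}d(j,F)^p)^{1/p}$. For $k$-median,
maximum coverage is now known to determine the approximation threshold.
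The other classical bad example, a star on which the natural LP loses a
factor of $2$, disappears once a single extra facility is allowed.

\medskip\noindent In this paper, we show that suitably coupled stars give
lower bounds that exceed the coverage bounds. Matroid median is NP-hard
to approximate within $1.42$, even for a partition matroid on a tree of
depth two with unit edges; the direct coverage reduction gives $1+1/e$
there. For the objective $\Phi_p$, the natural LP has a gap of at least
$(1+\sqrt{13})/2-O(1/p)\approx 2.30$, even when every point may be opened
and a small constant fraction of extra centers is allowed. Hence the
factor $2$ for $k$-center does not extend to large finite $p$ relative to
this LP.
\end{abstract}

\section{Introduction}

Most of the basic questions about uncapacitated facility location were
answered only recently. The $k$-median problem has a
$(1+2/e+\varepsilon)$-approximation~\cite{OAI}, and uncapacitated facility
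location has a $1.463$-approximation~\cite{HMM}. Both results match lower
bounds that come from covering problems~\cite{GK,JMS,Feige}. It is natural
to ask whether coverage is the only obstacle for the related problems.

There is one other well-known obstacle. Take a star with unit edges, place
a client at each leaf, and suppose that all the leaves are open. Closing
a leaf costs $2$ if the center of the star is closed, and only $1$ if it
is open. The natural LP can open a tiny fraction of the center and still
get the lower price, which gives it an integrality gap of
$2$~\cite{JMS}. For $k$-median this has no computational consequence,
since one extra facility repairs the example and a constant number of
extra facilities can be removed~\cite{LS}.

We give two settings in which the effect of the star survives.
\begin{itemize}
\item In the \emph{matroid median} problem~\cite{KKNSS}, the open
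  facilities must be independent in a given matroid. We show that it is
  NP-hard to approximate within $1.42$ for partition matroids on trees of
  depth two. On trees, $k$-median is solvable in polynomial
  time~\cite{Tamir}, and the direct reduction from coverage to matroid
  median gives only $1+1/e<1.37$.
\item In the \emph{$\ell_p$-norm $k$-facility location} problem of Gupta
  and Tangwongsan~\cite{GT}, every point is both a client and a candidate
  center. We show that its natural LP has a gap of at least
  $2^{-19/p}\cdot\frac{1+\sqrt{13}}2$. This exceeds $2$ for every
  $p\ge94$, whereas the $k$-center LP has gap $2$.
\end{itemize}

\paragraph{Technical Ideas.}
In the first result, each useful facility is in conflict with a leaf of
some star, so opening the facility closes that leaf. Facilities whose
leaves lie in the same star cover the same part of the universe. A
solution that takes its facilities from few stars can open the centers of
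these stars and pay the lower price, but it suffers the coverage loss
twice. A solution that spreads out suffers the loss once and pays the
higher price. The planted solution avoids both penalties. The double loss
comes from a product of two coverage instances, an idea we take from the
hardness of two-level facility location~\cite{KS}.

In the second result, each leaf carries clients at two distance scales.
The nearer clients make it expensive to close or move many leaves. The
farther clients make it expensive to close even a few.

\subsection{A Note on What Remains Open}
These results fall short of the two questions that we consider central.
We do not determine the integrality gap of the $k$-median LP, for which
the published bounds are $2$~\cite{JMS} and $3$~\cite{ARS}. We also do not
show that matroid median in \emph{general} metrics is harder than $1+2/e$.
Combining our reduction with the usual distances $1$ and $3$ gives only
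$1.724$ (see Section~\ref{sec:general}). Finally, our second result is an
integrality gap, and we make no hardness claim for it.

\subsection{Other Related Work}

\textbf{$k$-Median.} Swap-based local search is a
$(3+\varepsilon)$-approximation~\cite{AGKMMP}, with a short proof
in~\cite{GT}. The optimal ratio of~\cite{OAI} builds on the iterative
rounding of Byrka et al.~\cite{BGH}. When all clients may be opened, Anand
and Lee~\cite{AL} prove a hardness of $1.416$ under the Unique Games
Conjecture.

\textbf{Matroid Median.} Constant factors were given
in~\cite{KKNSS,Swamy,KLS}, the last being $7.081+\varepsilon$. The problem
generalizes $k$-median, and also data placement~\cite{BRS,Swamy}. We
regard the $1+1/e$ bound on trees as folklore. We know of no earlier bound
above it.

\textbf{$\ell_p$-Norms.} Local search is a
$\Theta(p)$-approximation~\cite{GT}. LP rounding gives
$((3^p+1)/2)^{1/p}+\varepsilon$~\cite{BGH}, which tends to $3$. This limit
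is optimal when the candidate centers are specified separately from the
clients. When every point may be opened, the star gives a gap of $2$, and
the $k$-center problem has a
$2$-approximation~\cite{Gonzalez,HS}.

\subsection{Organization of the Paper}
Section~\ref{sec:cover} proves the two-level coverage bound.
Section~\ref{sec:matroid} uses it for matroid median on trees.
Section~\ref{sec:lp} gives the gap instance for $\Phi_p$, and can be read
independently.

\section{Two-Level Coverage}
\label{sec:cover}

For a set system $(U,\cS)$ and a subfamily $\mathcal R\subseteq\cS$, let
$\unc(\mathcal R)$ be the fraction of $U$ that $\mathcal R$ leaves
uncovered.

\subsection{Coverage at Every Budget}

We need Feige's theorem~\cite{Feige} for all budgets at once. This form
is known (see also~\cite{FLT}), and we include the standard proof for
completeness. We start from the following consequence of the PCP and
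parallel repetition theorems~\cite{ALMSS,Raz}.

\begin{fact}\label{fact:lc}
For every $\theta>0$ there are alphabets $\Sigma,\Sigma'$ for which the
following is NP-hard. Given a biregular bipartite graph $(A,B,E)$ and maps
$\pi_{ab}:\Sigma\to\Sigma'$ for $ab\in E$, distinguish whether some
labeling $\sigma$ satisfies $\pi_{ab}(\sigma_a)=\sigma_b$ on all edges, or
every labeling does so on at most a $\theta$ fraction of the edges.
\end{fact}

\begin{lemma}[\cite{Feige}]\label{lem:feige}
For every $\varepsilon\in(0,1)$, given $(U,\cS)$ and an integer $K$, it is
NP-hard to distinguish between the following cases.
\begin{itemize}
\item[] {\sc Yes}: some $K$ sets cover $U$.
\item[] {\sc No}: every $\mathcal R\subseteq\cS$ has
  $\unc(\mathcal R)\ge e^{-|\mathcal R|/K}-\varepsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $c=\ln(1/\varepsilon)$. Choose an integer $r$ such that
$(1-1/r)^{rz}\ge e^{-z}-\varepsilon/3$ for all $z\in[0,c]$. Set
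$M=3rc/\varepsilon$ and $\theta=\varepsilon/(3r^2M^2)$, and take an
instance from Fact~\ref{fact:lc}.

The elements are the tuples $(b,a_1,\dots,a_r,x)$, where each $a_i$ is a
neighbor of $b$ and $x\in[r]^{\Sigma'}$. For $a\in A$ and
$\sigma\in\Sigma$, the set $S_{a,\sigma}$ contains such a tuple if
$a_i=a$ and $x(\pi_{ab}(\sigma))=i$ for some $i$. Let $K=|A|$. If a
labeling satisfies all edges, then the $K$ sets $S_{a,\sigma_a}$ cover
$U$: a tuple is covered through the index $i=x(\sigma_b)$.

Now suppose that no labeling satisfies more than a $\theta$ fraction of
the edges. Fix $\mathcal R$, and let $z=|\mathcal R|/K$. We may assume
$z\le c$, since otherwise there is nothing to prove. Let
$L_a=\{\sigma:S_{a,\sigma}\in\mathcal R\}$, and pick a random element of
$U$. By biregularity each $a_i$ is uniform in $A$, so $\E|L_{a_i}|=z$.
Call $(b,a_1,\dots,a_r)$ \emph{good} if all the lists $L_{a_i}$ have size
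at most $M$ and their projections $\pi_{a_ib}(L_{a_i})$ are pairwise
disjoint.

By Markov's inequality, some list has size more than $M$ with probability
at most $rc/M=\varepsilon/3$. For $i\ne i'$, let $q$ be the probability
that both lists have size at most $M$ and their projections meet. Label
each $a$ by a random member of $L_a$. Independently, label each $b$ by
projecting a random member of the list of a random neighbor. (Use
arbitrary labels for empty lists.) This satisfies at least a $q/M^2$
fraction of the edges in expectation, so $q\le M^2\theta$. Hence the tuple
is good with probability at least $1-2\varepsilon/3$.

For a good tuple, the element is uncovered with probability at least
$(1-1/r)^{\sum_i|L_{a_i}|}$ over the choice of $x$. Jensen's inequality
now gives
\[
\unc(\mathcal R)\ \ge\ (1-1/r)^{rz}-2\varepsilon/3\ \ge\ e^{-z}-\varepsilon .
\]
\end{proof}

If some element lies in no set, the instance is clearly not a {\sc Yes}
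instance. So we assume from now on that every element lies in some set.

\subsection{The Product Instance}

An \emph{item} is a pair $(h,s)\in\cS\times\cS$. It covers the subset
$h\times s$ of $U\times U$. For a set $X$ of items, let $\unc(X)$ be the
uncovered fraction of $U\times U$, and define
\[
t_h=\frac{|\{s:(h,s)\in X\}|}{K},\qquad
\gamma(X)=\frac1K\sum_{h\in\cS}\bigl(1-e^{-t_h}\bigr).
\]
We think of $t_h$ as the load on $h$. The next lemma says that a load of
$t_h$ is worth only $1-e^{-t_h}$ sets.

\begin{lemma}[Product Lemma]\label{lem:product}
In the {\sc No} case, every set $X$ of items satisfies
$\unc(X)\ge e^{-\gamma(X)}-2\varepsilon$.
\end{lemma}
\begin{proof}
Fix $u\in U$. The items $(h,s)\in X$ with $u\in h$ use at most
$K\sum_{h\ni u}t_h$ distinct sets $s$. So they leave uncovered at least an
$\exp(-\sum_{h\ni u}t_h)-\varepsilon$ fraction of $\{u\}\times U$.

Form a random family $\mathcal R$ by including each $h$ independently with
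probability $1-e^{-t_h}$. It misses $u$ with probability exactly
$\exp(-\sum_{h\ni u}t_h)$, and $\E|\mathcal R|=K\gamma(X)$. Averaging over
$u$, and using the {\sc No} property and then Jensen's inequality, we get
\[
\unc(X)\ \ge\ \E\,\unc(\mathcal R)-\varepsilon
\ \ge\ \E\,e^{-|\mathcal R|/K}-2\varepsilon
\ \ge\ e^{-\gamma(X)}-2\varepsilon .
\]
\end{proof}

\section{Matroid Median on Trees}
\label{sec:matroid}

In this section, clients have weights $w_j$, and the goal is to find an
independent set $F$ of facilities minimizing
$\cost(F)=\sum_jw_j\,d(j,F)$. Our weights scale to polynomially bounded
integers, so they can be replaced by co-located copies of the clients.

\subsection{The Instance}

Take $(U,\cS,K)$ from Lemma~\ref{lem:feige}, and let $w=1/5$. The tree has
unit edges, and its root has two kinds of children.
\begin{itemize}
\item For each item $(h,s)$ there is a child $x_{h,s}$. It has a leaf
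  $a_{h,s,u,v}$ for each $(u,v)\in h\times s$. Each such leaf holds a
  client of weight $1/|U|^2$.
\item For each $h\in\cS$ there is a child $z_h$. It has a leaf $b_{h,s}$
  for each $s\in\cS$. Each such leaf holds a client of weight $w/K^2$.
\end{itemize}
Every vertex other than the root is a facility. The partition matroid has
the following parts.
\begin{itemize}
\item[\textbf{(a)}] For each $(u,v)\in U\times U$, the leaves
  $a_{h,s,u,v}$ form a part. Its capacity is one less than its size.
\item[\textbf{(b)}] For each item, $\{x_{h,s},b_{h,s}\}$ is a part of
  capacity $1$.
\item[\textbf{(c)}] The vertices $z_h$ form a part of capacity $K$.
\end{itemize}

The only property of the metric that we use is the following.
\begin{fact}\label{fact:leaf}
The client at a closed leaf is at distance $1$ from $F$ if the parent of
the leaf is open, and at distance at least $2$ otherwise.
\end{fact}

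\subsection{Bounding the Cost in the Two Cases}

\begin{lemma}\label{lem:yes}
In the {\sc Yes} case, some independent set has cost at most $1+w$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be a cover with at most $K$ sets. Open $z_h$ for
$h\in\mathcal C$. For $h,s\in\mathcal C$, open $x_{h,s}$ and close
$b_{h,s}$. For each $(u,v)$, pick $h,s\in\mathcal C$ with $u\in h$ and
$v\in s$, and close $a_{h,s,u,v}$. Open all the remaining leaves.

This set is independent, and every closed leaf has an open parent. The
closed $a$-leaves have total weight $1$, and the closed $b$-leaves have
total weight at most $w$.
\end{proof}

\begin{lemma}\label{lem:no}
In the {\sc No} case, for every independent set $F$ there is a
$\gamma\ge0$ with
\begin{equation}\label{eq:no}
\cost(F)\ \ge\ 1+e^{-\gamma}+w\,(2\gamma-1+\ln2)-2\varepsilon .
\end{equation}
\end{lemma}
\begin{proof}
Let $X=\{(h,s):x_{h,s}\in F\}$ and $Z=\{h:z_h\in F\}$. Let $t_h$ be the
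loads of $X$, and let $\gamma=\gamma(X)$.

By~(a), some leaf is closed for each pair $(u,v)$. By
Fact~\ref{fact:leaf}, its client is at distance at least $1$ from $F$, and
at least $2$ if $X$ does not cover $(u,v)$. By the Product Lemma, the
$a$-leaves cost at least
\[
1+\unc(X)\ \ge\ 1+e^{-\gamma}-2\varepsilon .
\]

By~(b), the leaf $b_{h,s}$ is closed for each $(h,s)\in X$. So the
$b$-leaves cost at least
\begin{equation}\label{eq:b}
\frac wK\Bigl(\sum_{h\in Z}t_h+\sum_{h\notin Z}2t_h\Bigr).
\end{equation}
The function $2(1-e^{-t})-t$ is maximized at $t=\ln2$. Therefore, for all
$t\ge0$,
\[
t\ \ge\ 2(1-e^{-t})-(1-\ln2)\qquad\text{and}\qquad 2t\ \ge\ 2(1-e^{-t}).
\]
Apply the first inequality to $h\in Z$ and the second to $h\notin Z$.
Since $|Z|\le K$ by~(c), the expression~\eqref{eq:b} is at least
$w(2\gamma-1+\ln2)$. Adding the two bounds proves the lemma.
\end{proof}

The right side of~\eqref{eq:no} is smallest when $e^{-\gamma}=2w$. For
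$w=1/5$ its value there is
\[
1.2+0.2\ln12.5-2\varepsilon\ >\ 1.7051-2\varepsilon .
\]
The cost in the {\sc Yes} case is at most $1.2$, and
$1.42\cdot1.2=1.704$. Taking $\varepsilon=10^{-4}$ gives the following
theorem.

\begin{theorem}
Matroid median is NP-hard to approximate within a factor of $1.42$, even
for partition matroids on trees of depth two with unit edges.
\end{theorem}

\subsection{The Same Reduction in General Metrics}
\label{sec:general}

In a general metric, the $a$-leaves can be replaced by one client for each
pair $(u,v)$. This client is at distance $1$ from the items that cover it
and at distance at least $3$ from all other facilities. The term
$e^{-\gamma}$ in~\eqref{eq:no} then doubles, and the resulting ratio is
\[
\max_{0<w<1}\ \Bigl(1+\frac{w\ln(2/w^2)}{1+w}\Bigr)\ \approx\ 1.724 .
\]
This is slightly below $1+2/e\approx1.736$. The reason is that one unit of
$\gamma$ can be bought at a price of $1+\ln2$ on the $b$-leaves, and
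$\ln2<2/e$. On trees the relevant comparison is $\ln2>1/e$, which goes the
other way.

\section{The $\ell_p$-Norm $k$-Facility Location Problem}
\label{sec:lp}

The natural relaxation for $\Phi_p^p$ is
\[
{\sf LP}=\min\Bigl\{\sum_{i,j\in V}d(i,j)^p\,x_{ij}\ :\
\sum_ix_{ij}=1,\ \ 0\le x_{ij}\le y_i\le1,\ \ \sum_iy_i\le k\Bigr\}.
\]
We first allow the points to carry weights, and remove the weights at the
end. Throughout this section,
\[
\rho=\frac{1+\sqrt{13}}2,\qquad t=\frac\rho2,\qquad R=\rho-1,\qquad
\delta=t^{-p}.
\]
We will use the identities $2t=R+1=\rho$ and $R\rho=3$. Numerically,
$t\approx1.151$ and $R\approx1.303$.

\subsection{The Instance}

Let $n\ge\max\{16,8/\delta\}$ be a multiple of $8$, and let
$k=\lceil(1-\delta/2)n\rceil$. The metric is the shortest-path metric of a
graph with $n$ \emph{heads}, $2n$ \emph{near hubs}, $n/4$ \emph{far hubs},
and the following further points.
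\begin{itemize}
\item For each head $a$ and each set $T$ of $8$ near hubs, there is a
  \emph{near client} $(a,T)$. It has an edge of length $1$ to $a$, and an
  edge of length $t$ to each hub in $T$.
\item For each head $a$ and each far hub $b$, there is a \emph{far client}
  $(a,b)$. It has an edge of length $R$ to $a$, and an edge of length $Rt$
  to $b$.
\end{itemize}
The near clients of each head share a total weight of $1$ equally. Its far
clients share a total weight of $R^{-p}$ equally. Heads and hubs have
weight zero. Any point may be opened as a center.

The \emph{core} of a head consists of the head and its near clients. Its
\emph{cluster} consists of the core and its far clients.

\begin{lemma}\label{lem:lp}
The weighted instance has ${\sf LP}\le4n$.
\end{lemma}
\begin{proof}
Set $y=1-\delta$ on heads, $y=\delta/8$ on near hubs, and $y=\delta$ on
far hubs. The total is $(1-\delta/2)n\le k$. Each client takes $1-\delta$
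from its head and $\delta$ from its adjacent hubs. Since $\delta t^p=1$, a
near client pays at most $2$ and a far client pays at most $2R^p$. So the
clients of each head contribute at most $4$.
\end{proof}

\subsection{Bounding the Cost of an Integral Solution}

We first list the points that are close to each kind of client.

\begin{lemma}\label{lem:dist}
\textbf{(i)} Every point at distance less than $\rho$ from a near client
$(a,T)$ lies in $T$ or in the core of $a$.

\noindent\textbf{(ii)} Every point at distance less than $3t$ from a far
client $(a,b)$ lies in the cluster of $a$, or is $b$, or is a far client
adjacent to $b$.
\end{lemma}
\begin{proof}
For~(i), consider a path from $(a,T)$ up to the first point outside the
listed set. Its last edge leaves from a hub in $T$, from $a$, or from a
near client of $a$ other than $(a,T)$. The path then has length at least
$2t=\rho$, $1+R=\rho$, or $2+t>\rho$, respectively.

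For~(ii), the first point outside the listed set is a near hub, a far hub
other than $b$, or a head other than $a$. The path then has length at
least
\[
R+1+t=3t,\qquad 2R+Rt>4,\qquad\text{or}\qquad 2Rt+R>4,
\]
respectively. Since $3t<4$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:int}
Every set $F$ of at most $(1-\delta/4)n$ centers has weighted cost at
least $3^{-8}\rho^p\,n/8$.
\end{lemma}
\begin{proof}
We consider two cases, according to the number of centers placed at far
hubs and far clients.

Suppose first that there are at least $n/8$ such centers. The cores are
disjoint and $|F|\le n$, so at least $n/8$ cores contain no center. At
least $n$ of the $2n$ near hubs are closed. So the fraction of sets $T$
that avoid $F$ is at least
\[
\prod_{i=0}^7\frac{n-i}{2n-i}\ \ge\ 3^{-8}.
\]
By Lemma~\ref{lem:dist}(i), each core without a center contributes at
least $3^{-8}\rho^p$ to the cost. This gives the bound.

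Now suppose that there are fewer than $n/8$ such centers. Call a far hub
\emph{free} if neither it nor any adjacent far client is open. Each center
prevents at most one hub from being free, so at least half of the far hubs
are free. The clusters are disjoint, so at least $\delta n/4$ of them
contain no center. Take the head $a$ of such a cluster and a free hub $b$.
By Lemma~\ref{lem:dist}(ii), the client $(a,b)$ is at distance at least
$3t$ from $F$. The cost is therefore at least
\[
\frac{\delta n}4\cdot\frac{R^{-p}}2\cdot(3t)^p
\ =\ \frac n8\Bigl(\frac3R\Bigr)^p\ =\ \frac n8\,\rho^p .
\]
\end{proof}

To remove the weights, take a large $Q$. Replace each client of weight
$\omega$ by $\lceil Q\omega\rceil$ co-located copies, and keep one copy of
each head and hub. The rounding and the added points increase the LP value
by an amount bounded independently of $Q$. So ${\sf LP}\le5nQ$ for large
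$Q$, while the bound of Lemma~\ref{lem:int} is multiplied by $Q$. The
ratio of the two is at least $\rho^p/(40\cdot3^8)$, which exceeds
$2^{-19}\rho^p$. The inequality is strict, so the copies may also be moved
slightly apart.

Finally, $n\ge8/\delta$ gives $k\le(1-3\delta/8)n$, and hence
$(1+\delta/8)k\le(1-\delta/4)n$. We have proved the following theorem.

\begin{theorem}
For every $p\ge1$ there is a $\beta>0$ with the following property. There
are instances of $\ell_p$-norm $k$-facility location, with $k$ arbitrarily
large, in which every set $F\subseteq V$ of at most $(1+\beta)k$ centers
satisfies
\[
\Phi_p(F)\ \ge\ 2^{-19/p}\cdot\frac{1+\sqrt{13}}2\cdot{\sf LP}^{1/p}.
\]
The factor exceeds $2$ for all $p\ge94$, and tends to
$(1+\sqrt{13})/2$ as $p\to\infty$.
\end{theorem}

\end{document}
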